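\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{slashed}
\usepackage{hyperref}
\newcommand{\eq}[1]{Eq.~\eqref{#1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Flavor-Independent Bounds on Leptoquark Effects in First-Row CKM Unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive analytic limits on the apparent deficit in first-row CKM unitarity that tree-level leptoquark exchange can produce. Earlier leptoquark analyses of this ``Cabibbo angle anomaly'' switched on one coupling of one multiplet, leaving open cancellations among couplings or among multiplets. We show that any number of $SU(2)_L$ singlets and doublets of the same spin, with arbitrary couplings of both chiralities, gives a deficit below $0.3\times10^{-3}$. For a scalar triplet of mass $m$ with an arbitrary complex $3\times3$ coupling matrix, rare decays and meson mixing restrict it to $\max\{1.15\TeV/m+0.19,\,0.31\}\times10^{-3}$. Together with pair production, this prevents any single scalar leptoquark from generating the observed central value of about $2\times10^{-3}$, whatever its flavor structure. A positivity property of the $\Delta F=2$ box extends the bound to arbitrarily many scalars of arbitrary masses coupled to one quark generation. The same limits hold for vectors if their boxes are evaluated in Feynman gauge. Two examples show that the remaining hypotheses cannot simply be dropped.
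\end{abstract}

\maketitle

\section{Introduction}

Leptoquarks (LQs) appear whenever quarks and leptons are unified~\cite{Pati:1974yy,Georgi:1974sy}, and they are among the few extensions of the Standard Model (SM) that affect semi-leptonic processes at tree level~\cite{Buchmuller:1986zs,Dorsner:2016wpm}. They are therefore obvious candidates for the ``Cabibbo angle anomaly'' (CAA), the apparent deficit in the unitarity of the first row of the CKM matrix~\cite{Belfatto:2019swo,Grossman:2019bzp}. The global fit of Ref.~\cite{Cirigliano:2022yyo} puts this deficit at $2.8\,\sigma$. A recent reassessment of the nuclear uncertainties lowers it to $1.8\,\sigma$, with little change in the central value~\cite{Novario:2026}.

Crivellin, M\"uller and Schnell~\cite{CMS21} combined low-energy and LHC data for all ten LQ representations and concluded that none explains the CAA by contributing directly to beta decay. Their analysis has one multiplet at a time, one chirality at a time, couplings to a single quark and lepton generation, and a real two-generation quark rotation. The follow-up study~\cite{Crivellin:2021bkd} keeps the first three assumptions. The global analysis of Ref.~\cite{Cirigliano:2023nol} in the SM effective field theory (SMEFT) is much broader. However, it treats the Wilson coefficients as independent and so does not use the relation between semi-leptonic and four-quark operators in LQ models.

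These assumptions matter. Leurer showed that a LQ coupled to one quark doublet cannot escape kaon and $D$ constraints simultaneously~\cite{Leurer:1993ap,Leurer:1993em} (see Ref.~\cite{Blum:2009sk} for the operator version). For a general coupling matrix this argument fails as it stands, since the $K$ and $D$ mixing boxes both vanish when the matrix is proportional to a unitary one. Limits for general flavor indices are usually quoted for one product or combination of couplings at a time~\cite{Davidson:1993qk,Mandal:2019gff}, or obtained from fits of selected textures~\cite{Gherardi:2020qhc}. To our knowledge, no limit on the LQ contribution to the CAA has been shown to hold over the full coupling space.

In this article we derive such a limit, both for one multiplet with unrestricted couplings and for unrestricted numbers of multiplets coupled to one quark generation. The gain over Refs.~\cite{CMS21,Crivellin:2021bkd} is in generality: up to a small additive term, the $D^0-\bar D^0$ limit of the one-coupling model survives in these far larger classes. Sec.~\ref{sec:setup} contains the matching, Sec.~\ref{sec:obs} turns each measurement into an inequality, and Sec.~\ref{sec:pheno} combines them. We conclude in Sec.~\ref{sec:con}.

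\section{Setup and Matching}
\label{sec:setup}

We add to the SM any number of the multiplets in Table~\ref{tab:reps}, with complex couplings to all fermion generations. As in Ref.~\cite{CMS21}, baryon and lepton number are conserved, and LQ mixing and mass splittings induced by the Higgs field are neglected. The interactions containing the quark doublets $Q_i$ are
\begin{align}
\mathcal L\supset{}&\bar Q_i^c\,i\tau_2\big[\lambda_{1,i\alpha}\Phi_1^\dagger+\lambda_{3,i\alpha}(\tau\cdot\Phi_3)^\dagger\big]L_\alpha\nonumber\\
&+\bar Q_i\gamma_\mu\big[\kappa_{1,i\alpha}V_1^\mu+\kappa_{3,i\alpha}\,\tau\cdot V_3^\mu\big]L_\alpha\\
&+\lambda_{2,i\alpha}\bar Q_ie_\alpha\Phi_2+\kappa_{2,i\alpha}\bar Q_i^c\gamma_\mu e_\alpha V_2^{\mu\dagger}+\text{h.c.}\nonumber
\end{align}
All gauge-invariant couplings to right-handed quarks are allowed as well. The triplets have none.

Semi-leptonic amplitudes are computed at tree level, and meson mixing at one loop with leading-logarithmic QCD running. Higher orders are expected to change our numbers by about ten percent. Each experimental limit is imposed as a separate cut.

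\begin{table}[t]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccc|ccc}
Field&$(SU(2)_L,Y)$&Current&Field&$(SU(2)_L,Y)$&Current\\\hline
$\Phi_1$&$(1,-\frac13)$&$+$, S, T&$V_1$&$(1,\frac23)$&$+$, S\\
$\tilde\Phi_1$&$(1,-\frac43)$&none&$\tilde V_1$&$(1,\frac53)$&none\\
$\Phi_2$&$(2,\frac76)$&S, T&$V_2$&$(2,-\frac56)$&S\\
$\tilde\Phi_2$&$(2,\frac16)$&none&$\tilde V_2$&$(2,\frac16)$&none\\
$\Phi_3$&$(3,-\frac13)$&$-$&$V_3$&$(3,\frac23)$&$-$
\end{tabular}
\caption{Scalar ($\Phi$) and vector ($V$) color triplets, with electric charge $T_3+Y$, and the charged currents they induce. The sign refers to the interference of the left-handed vector current with the SM. S and T denote scalar and tensor currents.}
\label{tab:reps}
\end{table}

\subsection{Matching}

We use the SMEFT operators~\cite{Grzadkowski:2010es}
\begin{align}
O_{\ell q}^{(1)}&=[\bar Q_i\gamma^\mu Q_j][\bar L_\alpha\gamma_\mu L_\beta]\,,\nonumber\\
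O_{\ell q}^{(3)}&=[\bar Q_i\tau^I\gamma^\mu Q_j][\bar L_\alpha\tau^I\gamma_\mu L_\beta]\,,\\
O_{qe}&=[\bar Q_i\gamma^\mu Q_j][\bar e_\alpha\gamma_\mu e_\beta]\,,\nonumber
\end{align}
but keep the LQ propagators at space-like momentum $k^2=-t$. The coefficients in the Lagrangian then become form factors $\cC(t)$, and the Wilson coefficients are $C=\cC(0)$. Summing over the copies $a$ of each representation, we define for $n=1,3$
\begin{equation}
S_{n,ij}^{\alpha\beta}=\sum_a\frac{\lambda^{a*}_{n,i\alpha}\lambda^a_{n,j\beta}}{4(m_a^2+t)}\,,\quad
U_{n,ij}^{\alpha\beta}=\sum_a\frac{\kappa^{a}_{n,i\beta}\kappa^{a*}_{n,j\alpha}}{2(M_a^2+t)}\,.
\label{SU}
\end{equation}
The known tree-level matching~\cite{CMS21,Gherardi:2020det} reads
\begin{align}
\cC^{(1)}&=S_1+3S_3-U_1-3U_3\,,\nonumber\\
\cC^{(3)}&=-S_1+S_3-U_1+U_3\,.
\label{C13}
\end{align}
Neutral currents involve $\cC^\pm=\cC^{(1)}\pm\cC^{(3)}$:
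\begin{align}
\cC^+&=4S_3-2U_1-2U_3&&(u\nu\text{ and }de)\,,\nonumber\\
\cC^-&=2S_1+2S_3-4U_3&&(ue\text{ and }d\nu)\,.
\label{Cpm}
\end{align}
If a multiplet couples to both chiralities, a scalar also generates $O_{\ell equ}^{(1,3)}$ and a vector generates $O_{\ell edq}$~\cite{Dorsner:2016wpm}. In a model with LQs of only one spin, the scalar charged current thus has a definite quark chirality.

The $\Delta F=2$ boxes are fixed by the same form factors. Since baryon number is conserved, each LQ line joins the annihilation of a quark $q_j$ to the creation of a quark $q_i$. At zero external momenta both LQs carry the loop momentum. After a Fierz transformation, the sum of all boxes is therefore a closed loop of massless leptons with two insertions of $\cC(t)$. With $J^\mu=\bar q_i\gamma^\mu P_Lq_j$,
\begin{equation}
i\mathcal L=-\frac{J^\mu J^\nu}{2}\sum_{\psi}\!\int\!\!\frac{d^4k}{(2\pi)^4}\frac{{\rm Tr}[\gamma_\mu\slashed k\gamma_\nu\slashed kP_\psi]}{k^4}\,\tr\big[(\cC^\psi_{ij})^2\big].
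\end{equation}
Here $\psi\in\{+,-,qe\}$ labels the lepton in the loop, $P_\psi$ is its chiral projector, and $\tr$ acts on lepton flavor. The Dirac trace averages to $-g_{\mu\nu}k^2$, and the Wick rotation turns the measure into $i\,t\,dt/16\pi^2$. For $\mathcal H_{\rm eff}=C_1^{ij}J^\mu J_\mu$ we obtain
\begin{equation}
C_1^{ij}=\frac1{32\pi^2}\int_0^\infty\!dt\,\sum_\psi\tr\big[\cC_{ij}^\psi(t)^2\big]\,.
\label{box}
\end{equation}

For one coupling, \eq{box} gives $(1,1,5)\,|\lambda|^4/(128\pi^2m^2)$ for $(\Phi_1,\Phi_2,\Phi_3)$ and $(1,1,5)\,|\kappa|^4/(32\pi^2M^2)$ for $(V_1,V_2,V_3)$, up to the flavor rotation. These equal $-(C_{qq}^{(1)}+C_{qq}^{(3)})$ of Ref.~\cite{CMS21} in all six cases.

For scalars, \eq{box} is the full one-loop result for this operator. For vectors it follows the prescription of Ref.~\cite{CMS21}, namely Feynman gauge without Goldstone bosons. An ultraviolet completion can change that result~\cite{DiLuzio:2018zxy}, so we indicate which conclusions rely on it.

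\subsection{Electroweak Symmetry Breaking}

We take charged leptons and down-type quarks to be mass eigenstates, $Q_i=(V^*_{ki}u_{L,k},d_{L,i})$. This is no restriction, as the couplings are arbitrary. Coefficients with up-type indices are $\cC_{kl}=V_{ki}\cC_{ij}V^*_{lj}$. By \eq{SU}, the flavor-diagonal elements of $S_n$ and $U_n$ are non-negative in either basis. Only the unitarity of $V$ and the moduli
\begin{equation}
|V|\simeq\begin{pmatrix}0.974&0.225&0.004\\0.225&0.973&0.042\\0.009&0.042&1\end{pmatrix}
\end{equation}
will be needed.

\section{Observables}
\label{sec:obs}

\subsection{Charged Semi-Leptonic Current}

Any solution of the CAA must in particular repair the unitarity sum built from decays to electrons,
\begin{equation}
\Delta=|V_{ud}^{0^+\to0^+}|^2+|V_{us}^{K_{e3}}|^2+|V_{ub}|^2-1\,.
\end{equation}
With $V_{ud}=0.97367(32)$~\cite{Cirigliano:2022yyo} and $V_{us}^{K_{e3}}=0.22320(61)$, the value used in Ref.~\cite{CMS21},
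\begin{equation}
\Delta_{\rm exp}=-2.1(7)\times10^{-3}\,.
\label{Dexp}
\end{equation}
The determination $V_{ud}=0.9739(6)$~\cite{Novario:2026} gives $-1.7(1.2)\times10^{-3}$ instead. Our bounds on the LQ contribution do not depend on this choice.

The operator $O^{(3)}_{\ell q}$ replaces $V_{uj}$ in $d_j\to ue\bar\nu_e$ by
\begin{equation}
\tilde V_{uj}=V_{uj}-v^2V_{ui}C^{(3)ee}_{ij}\,,\qquad v^2=0.0606\TeV^2\,.
\end{equation}
Since $\sum_j\tilde V_{uj}V_{uj}^*=1-v^2C^{(3)ee}_{uu}$ and the first row of $V$ is a unit vector, the Cauchy-Schwarz inequality gives
\begin{equation}
\sum_j|\tilde V_{uj}|^2\ge\big(1-v^2C_{uu}^{(3)ee}\big)^2\ge1-2v^2C_{uu}^{(3)ee}\,.
\label{CS}
\end{equation}
This covers LQ effects in kaon decays as well as in beta decays. Final states with $\nu_\mu$ or $\nu_\tau$ add incoherently and can only increase $\Delta$.

It remains to bound the scalar and tensor currents, whose interference with the vector current is proportional to $m_e/E_e$. In $K_{e3}$ and $B$ decays, completing the square shows that they lower the rate by at most a fraction of order $\langle m_e^2/E_e^2\rangle\lesssim10^{-4}$. This changes $\Delta$ by less than $10^{-5}$.

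In allowed $0^+\to0^+$ transitions only the scalar current contributes. For LQs of one spin it has the form
\begin{equation}
\mathcal L=-\frac{2}{v^2}\,a_S\,[\bar uP_{L\,{\rm or}\,R}\,d][\bar eP_L\nu_e]\,,
\end{equation}
so that the $\pi\to e\nu_e$ amplitude is proportional to $\tilde V_{ud}\mp Ba_S$. Here $B=m_\pi^2/[m_e(m_u+m_d)]\simeq5500$ at $2\,$GeV. The measured absolute rate agrees with the SM at the percent level, which requires $|\tilde V_{ud}\mp Ba_S|\le1$ irrespective of the muon couplings. Hence
\begin{equation}
|a_S|\le(1+|\tilde V_{ud}|)/B<3.7\times10^{-4}\,.
\end{equation}
This includes the tuned solution in which the pion amplitude changes sign~\cite{Bhattacharya:2011qm}.

The Fierz interference term lowers the extracted $|V_{ud}|^2$ by at most $2g_S|a_S|\langle m_e/E_e\rangle$. We use $g_S\le1.2$~\cite{Gupta:2018qil} and $\langle m_e/E_e\rangle\le0.3$ for the weighted average over transitions.\footnote{The value is $0.30$ for $^{26m}$Al, the most precise transition, and smaller for the heavier nuclei, which carry most of the remaining weight~\cite{Hardy:2020qwl,Gonzalez-Alonso:2018omy}. Using $^{10}$C alone would double $\delta_S$.} The shift is then below $2.7\times10^{-4}$.

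Combining this with Eqs.~\eqref{C13} and~\eqref{CS}, and using $(S_1+U_1)^{ee}_{uu}\ge0$, we find for any set of LQs of one spin
\begin{equation}
-\Delta\le2v^2\,(S_3+U_3)^{ee}_{uu}\big|_{t=0}+\delta_S\,.
\label{master}
\end{equation}
Here $\delta_S=0.3\times10^{-3}$ if some multiplet couples to both chiralities, and $\delta_S=0$ otherwise.

\subsection{Tree-Level Neutral Current}

Decays to neutrinos are the key to flavor independence, because they sum over all lepton flavors. In the absence of right-handed flavor-changing currents,
\begin{equation}
{\rm Br}=N\,\|C^{\rm SM}_{ij}+C^-_{ij}\|^2\,,\qquad\|A\|^2=\sum_{\alpha\beta}|A^{\alpha\beta}|^2\,.
\end{equation}
For the pion modes, $N$ follows from isospin:
\begin{align}
N_{K\pi}&=2r_K\,{\rm Br}[K^+\to\pi^0e^+\nu]\,\frac{v^4}{4|V_{us}|^2}\,,\nonumber\\
N_{B\pi}&=\frac{\tau_{B^+}}{\tau_{B^0}}\,{\rm Br}[B^0\to\pi^-\ell^+\nu]\,\frac{v^4}{4|V_{ub}|^2}\,.
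\end{align}
We use $r_K=0.90$~\cite{Marciano:1996wy}, branching ratios of $5.07\%$ and $1.5\times10^{-4}$, and the exclusive value $|V_{ub}|=3.75\times10^{-3}$. The CKM elements here are those extracted from the same decays, so the ratios depend only on form factors. For $B\to K$, $N$ is fixed by the SM rate of $5\times10^{-6}$, with $|C^{\rm SM}|=0.0107\TeV^{-2}$ per flavor.

For arbitrary phases and lepton flavors, the triangle inequality gives
\begin{equation}
2\|C^-_{ij}\|\le2\,\frac{\sqrt{{\rm Br}_{\max}}+\sqrt{{\rm Br}_{\rm SM}}}{\sqrt N}\le\eta_{ij}\,,
\label{nunu}
\end{equation}
with the values in Table~\ref{tab:nunu}.

\begin{table}[t]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
&$K^+\to\pi^+\nu\bar\nu$&$B^+\to\pi^+\nu\bar\nu$&$B^+\to K^+\nu\bar\nu$\\\hline
$ij$&$ds$&$db$&$sb$\\
$N\,[{\rm TeV}^4]$&$1.6\times10^{-3}$&$1.0\times10^{-2}$&$1.4\times10^{-2}$\\
${\rm Br}_{\rm SM}$&$1.0\times10^{-10}$&$1.5\times10^{-7}$&$5\times10^{-6}$\\
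${\rm Br}_{\max}$&$1.4\times10^{-10}$&$1.4\times10^{-5}$&$3.7\times10^{-5}$\\
$\eta_{ij}\,[{\rm TeV}^{-2}]$&$1.1\times10^{-3}$&$0.085$&$0.15$
\end{tabular}
\caption{Inputs to \eq{nunu}, rounded so as to weaken the bounds. ${\rm Br}_{\max}$ covers the $2\,\sigma$ ranges of the NA62 result $(9.6^{+1.9}_{-1.8})\times10^{-11}$~\cite{NA62:2026} and of the Belle~II result $(2.3\pm0.7)\times10^{-5}$~\cite{Belle-II:2023esi}. For $B\to\pi$ it is the 90\% CL limit of Belle~\cite{Belle:2017oht}.}
\label{tab:nunu}
\end{table}

For $V_3$ we also use parity violation. The operators $O^{(1,3)}_{\ell q}$ shift the electron-quark couplings by $\delta C_{1u}=-v^2C^{-,ee}_{uu}/2$ and $\delta C_{1d}=-v^2C^{+,ee}_{dd}/2$. The weak charges compiled in Ref.~\cite{Crivellin:2021bkd} then require
\begin{align}
\delta Q_W({\rm Cs})&=-376\,\delta C_{1u}-422\,\delta C_{1d}=0.30(43)\,,\nonumber\\
\delta Q_W(p)&=-4\,\delta C_{1u}-2\,\delta C_{1d}=0.0009(45)\,.
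\label{PV}
\end{align}

\subsection{$D^0-\bar D^0$ and $B^0-\bar B^0$ Mixing}

The LQ contribution to the charm mixing parameter is
\begin{equation}
x_{12}^{\rm LQ}=\frac{\eta_{\rm QCD}\langle O_1\rangle}{m_D\Gamma_D}\,|C_1^{uc}|\simeq2.0\times10^4\TeV^2\,|C_1^{uc}|\,.
\end{equation}
Here $\langle O_1\rangle=0.0805\,{\rm GeV}^4$ at $3\,$GeV~\cite{Bazavov:2017weg}, and $\eta_{\rm QCD}\simeq0.74$ accounts for the running from the TeV scale. The SM part is not calculable at present. We adopt the criterion of Ref.~\cite{CMS21} that the LQ part should not exceed the measurement, and relax it in Sec.~\ref{sec:limits}.

The $2\,\sigma$ upper end of $x_{12}=(4.2^{+0.4}_{-0.5})\times10^{-3}$~\cite{LHCb:2026} and the 95\% CL limit from $B^0-\bar B^0$ mixing quoted in Ref.~\cite{Gherardi:2020qhc} imply
\begin{equation}
|C_1^{uc}|\le\frac{2.5\times10^{-7}}{{\rm TeV}^2}\,,\qquad|C_1^{db}|\le\frac{1.0\times10^{-6}}{{\rm TeV}^2}\,.
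\label{mix}
\end{equation}

\subsection{LHC Bounds}

Collider data enter only through pair production. ATLAS excludes a scalar LQ decaying to an electron and a jet up to $1.8\TeV$ for a branching ratio $\mathcal B=1$, and up to about $0.8\TeV$ for $\mathcal B=0.1$~\cite{ATLAS:2020dsk}. We consider masses above $0.4\TeV$, where this search begins.

\section{Phenomenological Analysis}
\label{sec:pheno}

A first result is immediate from \eq{master}. Any number of singlets and doublets of the same spin, with arbitrary masses and couplings, satisfies
\begin{equation}
-\Delta\le0.3\times10^{-3}\,.
\label{res0}
\end{equation}
We now show that models with triplets are controlled by
\begin{equation}
\delta(m)=\max\Big\{1.15\,\frac{\rm TeV}{m}+0.19,\;0.31\Big\}\times10^{-3}\,.
\label{delta}
\end{equation}
For $m=1$, $1.8$ and $3\TeV$ this equals $1.34$, $0.83$ and $0.57$ in units of $10^{-3}$. From here on, dimensionful quantities are given in powers of TeV.

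\subsection{One Triplet with Arbitrary Couplings}
\label{sec:one}

\emph{For a single $\Phi_3$ of mass $m$ and any complex matrix $\lambda_3$, Eqs.~\eqref{nunu} and~\eqref{mix} imply}
\begin{equation}
-\Delta\le\delta(m)\,.
\label{res1}
\end{equation}
\emph{The same holds for $V_3$ with the Feynman-gauge box.}

To see this, collect the couplings of the quark $i=d,s,b$ into a vector $x_i$ in lepton flavor space. We set $x_{i\alpha}=\lambda_{3,i\alpha}/m$ for $\Phi_3$ and $x_{i\alpha}=\sqrt2\,\kappa^*_{3,i\alpha}/m$ for $V_3$. For up-type quarks let $x_k=\sum_jV_{kj}^*x_j$, and define $H_{ij}=x_i^\dagger x_j$.

By \eq{Cpm}, $(C^+_{ij},C^-_{ij})$ equals $(1,\frac12)\,x^*_{i\alpha}x_{j\beta}$ for $\Phi_3$ and $-(\frac12,1)\,x^*_{i\beta}x_{j\alpha}$ for $V_3$. In both cases
\begin{equation}
2\|C^-_{ij}\|\ge|x_i||x_j|\,,\qquad|C_1^{ij}|\ge\frac{5m^2|H_{ij}|^2}{128\pi^2}\,,
\label{hyp}
\end{equation}
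the second relation being an equality here. \eq{master} becomes
\begin{equation}
-\Delta\le\frac{v^2}{2}|x_{ue}|^2\le\frac{v^2}2H_{uu}\,,
\label{DH}
\end{equation}
and the data require
\begin{equation}
|x_i||x_j|\le\eta_{ij}\,,\quad|H_{uc}|\le\frac{0.008}m\,,\quad|H_{db}|\le\frac{0.016}m\,.
\label{con}
\end{equation}
Mixing constrains scalar products and can be removed by making the vectors orthogonal. The neutrino modes constrain products of lengths and cannot be removed in this way.

If $H_{uu}<0.01$, \eq{DH} gives $-\Delta<0.31\times10^{-3}$ and we are done. Assume therefore $|x_u|\ge0.1$.

We first show that one quark flavor dominates $x_u$. Let $n_i=|V_{ui}||x_i|$, so that $|x_u|\le n_d+n_s+n_b$. From \eq{con},
\begin{equation}
(n_dn_s,\;n_dn_b,\;n_sn_b)\le(2.5,\;3.4,\;1.4)\times10^{-4}\,.
\label{prod}
\end{equation}
If $n_k$ is the largest of the three, the other two sum to less than $6\times10^{-4}/n_k\le0.06\,|x_u|^2/n_k$. The ratio $z=n_k/|x_u|$ thus obeys $z^2-z+0.06\ge0$ and $z\ge1/3$, which gives
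\begin{equation}
n_k\ge0.93\,|x_u|\,.
\label{dom}
\end{equation}

Next we eliminate the dominant vector. The combination $V_{uk}^*x_c-V_{ck}^*x_u$ does not contain $x_k$. Its remaining coefficients are $2\times2$ minors of $V^*$, which by unitarity have the moduli of third-row elements. Taking the scalar product with $x_u$ yields, for $\{i,j,k\}=\{d,s,b\}$,
\begin{equation}
|V_{ck}|H_{uu}\le|V_{uk}||H_{uc}|+|V_{tj}||H_{ui}|+|V_{ti}||H_{uj}|\,.
\label{tri}
\end{equation}
There are three cases.
\begin{itemize}
\item $k=b$. Then $|x_b|\ge230\,|x_u|$. The last two terms of \eq{tri} are at most $(0.042\,\eta_{db}+0.009\,\eta_{sb})/230\le0.0022\,H_{uu}$. Hence $H_{uu}\le0.11\,|H_{uc}|$.

\item $k=s$. Then $|x_s|\ge4.1\,|x_u|$. The last two terms are at most $(\eta_{ds}+0.009\,\eta_{sb})/4.1\le0.06\,H_{uu}$. Hence $H_{uu}\le0.25\,|H_{uc}|$.

\item $k=d$. Then $|x_d|\ge0.95\,|x_u|\ge0.095$, so that $|x_s|\le0.0116$ and $|x_b|\le0.9$. It follows that
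\begin{align}
|H_{us}|&\le|x_u||x_s|\le\eta_{ds}/0.95<1.158\times10^{-3}\,,\nonumber\\
|H_{ub}|&\le|H_{db}|+|V_{us}||x_s||x_b|+|V_{ub}||x_b|^2\nonumber\\
&\le0.016/m+5.6\times10^{-3}\,.
\end{align}
\end{itemize}
In the last case \eq{tri} reads
\begin{equation}
0.225\,H_{uu}\le0.974\,|H_{uc}|+|H_{us}|+0.042\,|H_{ub}|\,,
\end{equation}
and therefore
\begin{equation}
H_{uu}\le\frac{0.0377}m+0.0062\,.
\label{Huu}
\end{equation}
The first two cases give the stronger limit $H_{uu}\le0.002/m$. Inserting \eq{Huu} into \eq{DH} establishes \eq{res1}.

The bound is close to the best that these inputs allow. The model with only $x_{de}\ne0$ satisfies \eq{con} up to $-\Delta\simeq1.04\times10^{-3}/m$. For $m\lesssim10\TeV$, the other eight complex couplings can thus raise the deficit by no more than about $10\%$ plus $0.19\times10^{-3}$.

A large deficit would need a light triplet, and one might try to hide it at the LHC through decays to other flavors. The same inequalities prevent this. Suppose that $-\Delta\ge1.4\times10^{-3}$, which requires $m\le0.95\TeV$, $|x_{ue}|\ge0.214$ and $k=d$. Eqs.~\eqref{prod} and~\eqref{dom} give $|x_u-V_{ud}^*x_d|\le0.003$. Together with \eq{Huu} for $m\ge0.4\TeV$, this yields
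\begin{equation}
0.046\le|x_{de}|^2\le|x_d|^2\le0.11\,.
\end{equation}
In this range
\begin{equation}
\sum_{i}|x_i|^2\le|x_d|^2+\frac{\eta_{ds}^2+\eta_{db}^2}{|x_d|^2}\le0.204\,,
\end{equation}
so the component of charge $-4/3$ has
\begin{equation}
\mathcal B[\Phi_3^{-4/3}\to de^-]=\frac{|x_{de}|^2}{\sum_i|x_i|^2}>0.22\,.
\end{equation}
The central values $-\Delta=2.1\times10^{-3}$ and $1.7\times10^{-3}$ need $m<0.61\TeV$ and $m<0.77\TeV$, respectively. ATLAS excludes both.\footnote{The exclusion extends to the whole $1\,\sigma$ range of \eq{Dexp} provided that the cross-section limit does not weaken between $0.8$ and $0.95\TeV$. Raising $\mathcal B$ from $0.1$ to $0.22$ increases the signal by a factor of $4.8$, while the production cross section falls by less than a factor of four~\cite{Beenakker:2016lwe}.} With \eq{res0}, no single scalar LQ can generate the observed deficit at tree level, for any choice of couplings.

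\subsection{Arbitrarily Many Multiplets}
\label{sec:many}

Now take any number of scalar LQs, in any representations and with any masses. Let them couple to arbitrary lepton flavors but to one quark generation. By this we mean $u_R$, $d_R$ and a single doublet $\sum_j\xi_jQ_j$, where $\xi$ is any complex unit vector. \emph{Such a model satisfies}
\begin{equation}
-\Delta\le\delta(\bar m)+\delta_S\,,
\label{res2}
\end{equation}
\emph{where $\bar m$, defined below, is at least the mass of the lightest triplet. The same holds for any set of vector LQs with the Feynman-gauge box.}

No flavor-changing right-handed quark currents arise in this class. Scalar and tensor vertices do not contribute to mixing, since the lepton chiralities cannot be matched in a massless loop. Eqs.~\eqref{box}, \eqref{nunu} and~\eqref{mix} therefore apply.

All form factors factorize as $\cC^\psi_{ij}=\xi_i^*\xi_j\,c^\psi(t)$, with Hermitian lepton matrices $c^\psi$. Likewise $S_{n,ij}=\xi_i^*\xi_js_n$ and $U_{n,ij}=\xi_i^*\xi_ju_n$, with $s_n$ and $u_n$ positive semi-definite. Define $f(t)=4s_3^{ee}$ for scalars and $f(t)=4u_3^{ee}$ for vectors. By \eq{Cpm},
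\begin{align}
\text{scalars:}&\quad c^{+,ee}=f\,,&&c^{-,ee}\ge f/2\,,\nonumber\\
\text{vectors:}&\quad c^{+,ee}\le-f/2\,,&&c^{-,ee}=-f\,.
\label{signs}
\end{align}
A Hermitian matrix obeys $\tr\,c^2\ge(c^{ee})^2$. Consequently,
\begin{equation}
\sum_\psi\tr\big[c^\psi(t)^2\big]\ge\frac54f(t)^2
\label{pos}
\end{equation}
for every $t$. Singlets, doublets and further lepton flavors can only increase the box.

If $f=0$, \eq{res2} follows from \eq{master}. Otherwise we write
\begin{equation}
f(t)=f(0)\sum_a\frac{p_a}{1+t/m_a^2}\,,\qquad\frac1{\bar m^2}\equiv\sum_a\frac{p_a}{m_a^2}\,,
\end{equation}
where $p_a\ge0$ is the share of triplet $a$ in $f(0)$ and $\sum_ap_a=1$. Convexity of $1/(1+y)$ gives $f(t)\ge f(0)/(1+t/\bar m^2)$, and thus
\begin{equation}
\int_0^\infty\!dt\,f(t)^2\ge f(0)^2\,\bar m^2\,.
\label{jensen}
\end{equation}
Sharing a given tree-level effect among many triplets therefore cannot push the box below that of a single triplet of mass $\bar m$.

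Finally, define the one-component vectors $x_i=\sqrt{f(0)}\,\xi_i$. Eqs.~\eqref{signs}, \eqref{pos} and~\eqref{jensen} show that they satisfy \eq{hyp} with $m\to\bar m$. The derivation of \eq{Huu} used only \eq{hyp} and the data, so it carries over. Since \eq{master} now reads $-\Delta\le v^2H_{uu}/2+\delta_S$, we arrive at \eq{res2}.

\subsection{Role of the Assumptions}
\label{sec:limits}

Ref.~\cite{Crivellin:2021bkd} notes that the SM could cancel part of the LQ contribution to $D^0-\bar D^0$ mixing. If the limit on $|C_1^{uc}|$ is relaxed by a factor $r$, the coefficient $1.15$ in \eq{delta} becomes $1.05\sqrt r+0.10$. Reaching the central value in \eq{Dexp} with a triplet of $1.8\TeV$ needs $r\gtrsim10$. The SM would then have to cancel $x_{12}^{\rm LQ}\gtrsim5\%$, about twelve times the measured value.

For $V_3$ there is also a bound that involves no loop. Consider any number of vector triplets with arbitrary couplings, and let $D=2v^2U^{ee}_{3,uu}(0)$. Then $-\Delta\le D$, $\delta C_{1u}=D$ and $\delta C_{1d}\ge0$. Both weak charges decrease, whereas \eq{PV} prefers an increase, so setting $\delta C_{1d}=0$ is conservative. Cesium gives $D=-0.8(1.1)\times10^{-3}$ and the proton gives $D=-0.2(1.1)\times10^{-3}$, with average
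\begin{equation}
D=-0.5(8)\times10^{-3}\,.
\end{equation}
The central value in \eq{Dexp} is thus disfavored at about $3\,\sigma$ for any masses. This depends on atomic theory: the alternative $Q_W({\rm Cs})=-73.71(35)$ discussed in Ref.~\cite{Crivellin:2021bkd} reduces it to $2\,\sigma$.

The two generalizations in Secs.~\ref{sec:one} and~\ref{sec:many} cannot be made simultaneously. Take two degenerate copies of $\Phi_3$, one with only $\lambda_{3,de}=\lambda$ and one with only $\lambda_{3,se}=\lambda$. Then $\cC_{ij}\propto{\rm diag}(1,1,0)$, and all down-type flavor-changing neutral currents vanish. Relative to the one-coupling model, $|C_1^{uc}|$ is suppressed by $|V_{ub}V_{cb}/V_{ud}V_{cd}|^2\simeq6\times10^{-7}$. Yet $\Delta\simeq-v^2|\lambda|^2/2m^2$ is unsuppressed.

The restriction to one spin is needed as well. Take $\Phi_3$ and $V_3$ of equal mass $m$, with only $de$ couplings and $|\lambda_3|^2=2|\kappa_3|^2$. Then $\cC^{(1)}=0$, which realizes the single-operator scenario of Ref.~\cite{Crivellin:2021rbf}. The integrand of \eq{box} is $2(\cC^{(3)})^2$, compared with $20(\cC^{(3)})^2$ for either triplet alone. The deficit allowed by \eq{mix} grows by $\sqrt{10}$, to $3.3\times10^{-3}/m$.

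We do not claim that these two models are viable. They have to be tested with Drell-Yan data such as $pp\to e\nu$~\cite{ATLAS:2019lsy,CMS:2022krd} at finite LQ mass, which we have not done.

\begin{table}[t]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c}
LQ content&Couplings&Bound on $-\Delta$\\\hline
No triplets, one spin&arbitrary&$0.3\times10^{-3}$\\
One $\Phi_3$&arbitrary&$\delta(m)$\\
One $V_3$ $^{(*)}$&arbitrary&$\delta(m)$\\
Any scalars&one quark generation&$\delta(\bar m)+\delta_S$\\
Any vectors $^{(*)}$&one quark generation&$\delta(\bar m)+\delta_S$
\end{tabular}
\caption{Upper bounds on the unitarity deficit from tree-level LQ exchange, with $\delta$ given in \eq{delta} and $\delta_S\le0.3\times10^{-3}$. Entries marked $(*)$ use the Feynman-gauge box.}
\label{tab:results}
\end{table}

\section{Conclusion}
\label{sec:con}

We have extended the conclusion of Ref.~\cite{CMS21}, that LQs do not explain the CAA through a direct contribution, from one-coupling models to the classes in Table~\ref{tab:results}. For a single multiplet, no assumption about flavor, CP violation or chirality remains. A scalar triplet heavier than $1.8\TeV$ gives a deficit of at most $0.83\times10^{-3}$. One light enough to give the observed central value must decay to electrons often enough to have been seen in pair production. For LQs of one spin coupled to one quark generation, the bound holds for any number of multiplets and any spectrum.

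The triplet bounds assume that the LQ contribution to charm mixing does not exceed the measured value, and they weaken only with the square root of any excess that is tolerated. Loop-induced shifts of the Fermi constant~\cite{Dawid:2024wmp} are a separate mechanism and are not covered. Within these limits, a tree-level explanation with TeV-scale LQs needs either LQs of both spins, or several multiplets that include a triplet and couple to more than one quark generation.

\end{document}
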